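\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\slashed{\partial}}
\newcommand{\iT}{{}^{\operatorname{ice}}TM}
\newcommand{\ce}{\operatorname{ce}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\dV}{\operatorname{dVol}}
\newcommand{\eps}{\epsilon}

\title{A Short Proof of the Index Formula on Incomplete Cusp Edge Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

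\begin{document}

\begin{abstract}
We give a direct proof of Liu's index theorem for Dirac-type operators with invertible boundary family on incomplete cusp edge spaces, together with essential self-adjointness and the Weyl law. The analysis rests on one integration by parts. The eta form arises as the leading term of a Getzler rescaling that includes the normal variable, and uniformity in time follows from the equivalence of norms on polynomials of bounded degree. We use no blow-ups, no pseudodifferential calculus, and neither the Atiyah--Patodi--Singer theorem nor the adiabatic limit theorem. Two hypotheses of the original theorem are removed, and we show that for general exact metrics the formula needs a Chern--Simons term.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of the index theorem of Liu \cite{Liu} for Dirac-type operators on spaces with a non-isolated cusp singularity. The original proof constructs the heat kernel and the Green's operator on iterated blow-ups. We work with estimates instead, and assume only standard local facts about Dirac operators. Earlier work and the sources of our methods are discussed at the end of the introduction.

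Let $M$ be a compact $n$-manifold whose boundary is a fibre bundle $\phi\colon\partial M\to Y$ with closed fibre $Z$. An exact incomplete cusp edge (ice) metric is a metric on the interior which in a collar has the form
\begin{equation}\label{metric}
g=g_0+O(x^k),\qquad g_0=dx^2+x^{2k}g_{\partial M/Y}+\phi^*g_Y,\qquad k\geq2,
\end{equation}
the error being measured with $g_0$. The case $k=3$, $Z=S^1$ is a model for the Weil--Petersson metric along a boundary divisor of moduli space.

Let $\D$ be the Dirac operator of a graded Clifford module $E$ on $(M,g)$, defined at first on smooth sections compactly supported in the interior. The restriction of $x^k\D$ to the boundary is a family $\D_Z$ of Dirac operators on the fibres, called the boundary family. Since $g$ is incomplete, the domain of $\D$ has to be settled before one can speak of an index.

\begin{theorem}\label{main1}
Suppose the boundary family is invertible. Then for every $j\geq1$ the operator $\D^j$ is essentially self-adjoint, with domain $x^{kj}H^j_{\ce}(M;E)$. The closure of $\D$ is Fredholm and has discrete spectrum. Its eigensections are smooth and vanish to infinite order at $\partial M$, and its eigenvalues satisfy
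\begin{equation}\label{weyl}
\#\{i:|\lambda_i|\leq\lambda\}\sim\frac{\operatorname{rank}(E)\operatorname{Vol}(M,g)}{(4\pi)^{n/2}\Gamma(\frac n2+1)}\,\lambda^n .
\end{equation}
\end{theorem}

For the index formula we need, as in \cite{Liu}, a splitting $E^+|_{\partial M}\simeq\phi^*E_B\otimes E_Z$ into Clifford modules on the base and on the fibres. This is Assumption \ref{split} below. It provides a tensor product connection $\nabla^\otimes$ on $E|_{\partial M}$ and a normalised Bismut--Cheeger eta form $\tilde\eta$ on $Y$.

\begin{theorem}\label{main2}
Suppose $n$ is even, the boundary family is invertible and Assumption \ref{split} holds. If $\nabla^E$ restricts to $\nabla^\otimes$ on $\partial M$, then
\begin{equation}\label{index}
\ind(\D^+)=\int_M\hat A(M)\ch'(E)-\int_Y\hat A(Y)\ch'(E_B)\,\tilde\eta .
\end{equation}
Without this last condition the formula holds after subtracting $\int_{\partial M}\mathcal T$ from the right hand side, where $\mathcal T$ is the transgression of $\hat A\ch'$ from $\nabla^\otimes$ to $\nabla^E|_{\partial M}$.
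\end{theorem}

Theorem \ref{main1} contains \cite[Theorem 1.1]{Liu} and the domain and Fredholm statements of \cite[Theorem 1.2]{Liu}. Formula \eqref{index} is \cite[Theorem 1.3]{Liu}. Our Assumption \ref{split} is Assumption 4 there, and Assumptions 2 and 3 of that paper are not needed.

The term $\mathcal T$ does not appear in \cite{Liu}, where the boundary connection is treated as a product. For the twisting connection this is used in Section 11 of that paper. For the Levi-Civita connection it is stated in Section 2 as a consequence of \eqref{metric}. It does hold if the error in \eqref{metric} is $O(x^{k+\nu})$ for some $\nu>0$, but it can fail for an error of order exactly $x^k$, and Example \ref{example} shows that \eqref{index} can fail with it. Theorem \ref{main2} covers all exact metrics and supplies the missing term. We do not reprove the descriptions of Schwartz kernels which serve as tools in \cite{Liu}, nor do we treat the signature operator, whose boundary family is not invertible.

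Here is an outline of the proof. Near the boundary the vertical part of $\D$ has size at least $x^{-k}$, whereas differentiating a power of $x$ costs only a factor $x^{-1}$. An integration by parts therefore bounds $x^{-k}u$ in terms of $\D u$ and $u$, and this identifies the domains of all powers of $\D$.

For the index, note that at distance $x$ from the boundary the natural time variable is $T=t/x^{2k}$. We write the contribution of a collar to $\Str e^{-t\D^2}$ as $\int G(x,t/x^{2k})\,dx/x$ and prove that for some $\delta>0$
\begin{equation}\label{uniform}
G(x,T)=G_0(T)+O(x^\delta)\quad\text{uniformly in }T,
\end{equation}
where $G_0$ is given by the integrand of the eta form. When $T$ lies between a small positive and a small negative power of $x$, this follows from Getzler rescaling in the base $(0,1)\times Y$. For larger $T$ both sides are small, by the description of the domains. For smaller $T$, the local index theorem shows that $G(x,\cdot)$ is a polynomial of bounded degree up to a negligible error. A polynomial that is small on $[\rho,2\rho]$ is small on $[0,\rho]$, so this range follows from the first. As a result the rescaling estimate may lose arbitrary powers of $T$ and $T^{-1}$, and a finite Duhamel expansion is enough to prove it.

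\bigskip

Isolated cusps were studied by Lesch and Peyerimhoff \cite{LP}. On cusp edge spaces, Ji, Mazzeo, M\"uller and Vasy \cite{JMMV} treated the scalar Laplacian by direct estimates, and Gell-Redman and Swoboda \cite{GS} constructed the heat kernel of the Hodge Laplacian. Formulas of the shape \eqref{index} are known for several other metrics with fibred boundary. Vaillant \cite{Vai} obtained one from a heat calculus. Leichtnam, Mazzeo and Piazza \cite{LMP} and Albin and Gell-Redman \cite{AG} use pseudodifferential methods to reduce to the Atiyah--Patodi--Singer theorem \cite{APS}, and then apply the adiabatic limit theorem of Bismut and Cheeger \cite{BC}. Liu remarks that this route is also open for the spin Dirac operator of an ice metric. Moroianu \cite{Mor} transfers the formulas of \cite{Vai,LMP} to certain horn metrics by conformal invariance.

The rescaling we use is that of Getzler \cite{Get}, applied in the base of a fibration as in \cite{BC}. That the boundary term comes from the region $t\sim x^{2k}$ is taken from \cite{Liu}. There only $Y$ is rescaled, and the eta form appears in a subleading coefficient. Obtaining a transgression form by adding a parameter to the base is a standard device \cite{BGV}, and cutting the time axis at a power of the small parameter is familiar from work on adiabatic limits such as \cite{Dai}. From local index theory we quote only the local heat expansion, the local index theorem, the formulas of Lichnerowicz and Mehler, and the bounds \eqref{etabounds} which make the eta form well defined.

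\section{Incomplete cusp edge spaces}

Write $N=\partial M$, $b=\dim Y$ and $f=\dim Z$, so that $n=b+f+1$. We fix a collar $[0,1)_x\times N$ and extend $x$ positively to the interior. In \eqref{metric}, $g_N=g_{N/Y}+\phi^*g_Y$ is a submersion metric. Let $U_1,\dots,U_b$ be the horizontal lifts of a local orthonormal frame of $Y$, let $V_1,\dots,V_f$ be a vertical orthonormal frame, and put
\[
U_0=\partial_x,\qquad W_i=x^{-k}V_i .
\]
The index $a$ runs from $0$ to $b$, and $\alpha,\beta$ run from $1$ to $b$. The fields $U_a,W_i$ form a local $g_0$-orthonormal frame of the \textbf{ice tangent bundle} $\iT$. These frames identify $\iT$ over the collar with the pullback of $\mathbb R\oplus TN$.

A section $s$ of a bundle pulled back from $N$ is said to be $O(x^\mu)$ if $x^{-\mu}s$ stays bounded under repeated differentiation by $x\partial_x$ and by vector fields on $N$. This is the meaning of \eqref{metric}, and it includes the polyhomogeneous errors of \cite{Liu}. Differences of connections are regarded as ordinary one-forms, to be evaluated on $U_a$ and $V_i$.

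Let $\nabla^{N/Y}$ be the projection of the Levi-Civita connection of $g_N$ to the vertical bundle. Let $\nabla^\oplus$ be the connection on $\iT$ over the collar pulled back from $d\oplus\phi^*\nabla^Y\oplus\nabla^{N/Y}$. We write $\mathrm{II}^\alpha_{ij}=g_N(\nabla^N_{V_i}V_j,U_\alpha)$ and $\Omega^i_{\alpha\beta}=g_N([U_\alpha,U_\beta],V_i)$.

\begin{lemma}\label{connection}
We have $S:=\nabla^{g_0}-\nabla^\oplus=O(x^{k-1})$. The difference $A:=\nabla^g-\nabla^{g_0}$ satisfies $A(U_a)=O(1)$ and $A(V_i)=O(x^k)$. If $g-g_0=O(x^{k+\nu})$, then $A=O(x^\nu)$.
\end{lemma}

\begin{proof}
By the Koszul formula, the non-zero components of $S$ are, up to skew-symmetry,
\begin{equation}\label{S}
\begin{gathered}
g_0(S(W_i)W_j,U_0)=-kx^{-1}\delta_{ij},\qquad g_0(S(W_i)W_j,U_\alpha)=\mathrm{II}^\alpha_{ij},\\
g_0(S(U_\alpha)U_\beta,W_i)=-g_0(S(W_i)U_\alpha,U_\beta)=\tfrac12x^k\Omega^i_{\alpha\beta}.
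\end{gathered}
\end{equation}
Since $V_i=x^kW_i$, the first claim follows. With $e=g-g_0$, the same formula gives
\begin{equation}\label{A}
2g(A(X)X_1,X_2)=(\nabla^{g_0}_Xe)(X_1,X_2)+(\nabla^{g_0}_{X_1}e)(X,X_2)-(\nabla^{g_0}_{X_2}e)(X,X_1).
\end{equation}
Differentiation by $U_a$ or $W_i$ loses at most a factor $x^{-k}$, which proves the rest.
\end{proof}

\section{Clifford modules and Dirac operators}

Let $E=E^+\oplus E^-\to M$ be a Hermitian bundle with an odd, skew-adjoint Clifford action of $(\iT,g)$, where $\cl(X)^2=-|X|^2$. Let $\nabla^E$ be an even Hermitian connection with $[\nabla^E,\cl(X)]=\cl(\nabla^gX)$, and let $\D$ be its Dirac operator. Over the collar we identify $E$ with the pullback of $E|_N$ by parallel transport along $\partial_x$. The regularity we require is
\begin{equation}\label{regular}
\nabla^E=\nabla^{E,\partial}+O(x^\nu)\quad\text{for some }0<\nu\leq1,
\end{equation}
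with $\nabla^{E,\partial}$ pulled back from $N$. This holds whenever $\nabla^E$ is smooth, or polyhomogeneous and continuous, up to the boundary.

By Lemma \ref{connection}, parallel transport of $\nabla^g$ along $\partial_x$ is an isometry
\[
\Pi=1+O(x)\colon(\iT,g_0)\to(\iT,g)
\]
over the collar. The Clifford action $\cl_0=\cl\circ\Pi$ is independent of $x$. By \eqref{regular} and compatibility, $\Pi^{-1}\nabla^g\Pi=\nabla^{g,\partial}+O(x^\nu)$ for a connection $\nabla^{g,\partial}$ pulled back from $N$. In particular the curvatures are $O(1)+dx\wedge O(x^{\nu-1})$, so $\hat A(M)\ch'(E)$ is integrable. Here $\ch'$ is the relative Chern character; see the appendix for normalisations.

Put $c^a=\cl_0(U_a)$. The \textbf{boundary family} is
\[
\D_Z=\sum_i\cl_0(W_i)\nabla^{E,\partial}_{V_i},
\]
and \emph{from now on it is assumed invertible on every fibre}. By Lemma \ref{connection}, $\nabla^{g,\partial}$ agrees with $\nabla^\oplus$ along the fibres. Hence $\D_Z$ is a self-adjoint Dirac operator on each fibre, and it anticommutes with every $c^a$. Writing $\D$ in the frame $\Pi U_a,\Pi W_i$ gives
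\begin{equation}\label{form}
\D=\sum_ac^a\nabla^{E,\partial}_{U_a}+x^{-k}\D_Z+P,\qquad |Pu|\leq Cx^\nu\big(|\nabla^Eu|_g+x^{-k}|u|\big).
\end{equation}

The following is used only for the index formula, where $n$ is even. We let $TN$ act on $E^+|_N$ by $-c^0\cl_0(\cdot)$.

\begin{assumption}\label{split}
There are a Clifford module $E_B\to Y$ and a vertical Clifford module $E_Z\to N$, with Hermitian Clifford connections, such that $E^+|_N\simeq\phi^*E_B\otimes E_Z$ as Hermitian Clifford modules and $\nabla^{E,\partial}$ agrees with the tensor product connection along the fibres.
\end{assumption}

Exactly one of $b,f$ is even, and the corresponding factor carries a parallel grading $\gamma_B$ or $\gamma_Z$. Identifying $E^-$ with $c^0E^+$, we have $E|_N=\mathbb C^2\otimes\phi^*E_B\otimes E_Z$, graded by the first factor. Explicitly, with $\sigma_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
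\begin{equation}\label{matrices}
c^0=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \cl_0(W_i)=\sigma\cl_Z(V_i),\qquad
(c^\alpha,\sigma)=\begin{cases}(\sigma_0c_B^\alpha\gamma_Z,\ \sigma_0)&f\text{ even},\\(\sigma_0c_B^\alpha,\ \sigma_0\gamma_B)&f\text{ odd},\end{cases}
\end{equation}
where $c_B^\alpha$ and $\cl_Z$ denote the actions on $E_B$ and $E_Z$. Let $\nabla^\otimes$ be the tensor product connection on $E|_N$. It is compatible with $\nabla^\oplus$. Since $c^0$ is parallel along the fibres, $\nabla^\otimes$ agrees with $\nabla^{E,\partial}$ along the fibres on all of $E|_N$.

For example, let $E$ be a twisted spinor bundle, with $Y$ spin. Then Assumption \ref{split} holds with $E_B$ the spinor bundle of $Y$. If also $g-g_0=O(x^{k+\nu})$, then $\nabla^{E,\partial}=\nabla^\otimes$ by Lemma \ref{connection}.

\section{Essential self-adjointness and Fredholm property}

Let $H^j_{\ce}$ be the space of sections which remain in $L^2=L^2(M,g;E)$ after up to $j$ covariant derivatives, taken near the boundary along $x^kU_a$ and $V_i$. Put $\mathcal D^j=x^{kj}H^j_{\ce}$, with norm $\|\cdot\|_j$. Then $\|u\|_1$ is equivalent to $\|\nabla^Eu\|+\|x^{-k}u\|$, so $\mathcal D^1\to L^2$ is compact by Rellich's theorem. Cutting off with functions $\chi(x/\rho)$, $\rho\to0$, shows that $C_c^\infty$ is dense in each $x^\mu H^j_{\ce}$.

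For small $h>0$ set
\[
g_h=h^{-2k}g,\qquad \D_h=h^k\D .
\]
Trivialise the fibration over a coordinate ball in $Y$, and on $\{h/2<x<2h\}$ use the coordinates $(\xi,z)\in\mathbb R^{b+1}\times Z$ given by
\begin{equation}\label{chart}
x=h+h^k\xi_0,\qquad y_\alpha=h^k\xi_\alpha .
\end{equation}
In these coordinates $g_h$ is uniformly non-degenerate and $\D_h$ is uniformly elliptic. Their coefficients, and the functions $(x/h)^\mu$, are bounded with all derivatives, uniformly in $h$. Interior elliptic regularity and the Sobolev inequality on charts of unit size therefore give
\begin{gather}
\D\colon x^{\mu+k}H^{j+1}_{\ce}\to x^\mu H^j_{\ce}\ \text{ is bounded},\label{bounded}\\
u\in x^\mu L^2,\quad\D^lu\in x^{\mu-kl}H^j_{\ce}\quad\Longrightarrow\quad u\in x^\mu H^{j+l}_{\ce},\label{elliptic}\\
|u(p)|\leq C\,x(p)^{k(j-n/2)}\|u\|_j\qquad(j>n/2).\label{sobolev}
\end{gather}
Invertibility of the boundary family enters through the next estimate.

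\begin{lemma}\label{coercive}
For $u\in\mathcal D^1$ we have $\|u\|_1\leq C(\|\D u\|+\|u\|)$. The same holds for any first order elliptic operator which has the form \eqref{form} near the boundary.
\end{lemma}

\begin{proof}
We may take $u\in C_c^\infty$. Suppose first that $u$ is supported near the boundary fibre over $y_0\in Y$. Trivialise the fibration and $E$ there, using normal coordinates $y$ centred at $y_0$. Freeze the coefficients in \eqref{form} to obtain
\[
P_0=c^0\partial_x+\sum_\alpha c^\alpha\partial_{y_\alpha}+x^{-k}\D_{Z,y_0}.
\]
Since $\D_{Z,y_0}$ anticommutes with the $c^a$,
\[
P_0^2=-\partial_x^2-\sum_\alpha\partial_{y_\alpha}^2+x^{-2k}\D_{Z,y_0}^2-kx^{-k-1}c^0\D_{Z,y_0}.
\]
Put $v=x^{kf/2}u$ and integrate by parts with respect to $dx\,dy\dV_{Z_{y_0}}$. This gives
\[
\|P_0v\|^2\geq\|\partial_{x,y}v\|^2+\|x^{-k}\D_{Z,y_0}v\|^2-k\|x^{-1}v\|\,\|x^{-k}\D_{Z,y_0}v\|.
\]
By invertibility, $\|v\|_{H^1(Z)}\leq C\|\D_{Z,y_0}v\|_{L^2(Z)}$ for each $(x,y)$. As $k>1$, the last term is absorbed when $x$ is small on the support, and then $\|u\|_1\leq C\|P_0v\|$. On the other hand, \eqref{form} gives
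\[
\|x^{kf/2}\D u-P_0v\|\leq C\sup_{\operatorname{supp}u}(x^\nu+|y|)\,\|u\|_1 .
\]
So $\|u\|_1\leq C\|\D u\|$ for $u$ supported in a small enough neighbourhood of the fibre.

Cover $N$ by finitely many such neighbourhoods, and take a partition of unity on $M$ whose members depend only on $(x,y)$ near $N$. Their commutators with $\D$ are bounded. Adding the estimates above to the elliptic estimate on the remaining compact set proves the lemma.
\end{proof}

\begin{lemma}\label{gain}
If $u\in x^{\mu'}L^2$ for some $\mu'$ and $\D u\in x^\mu H^j_{\ce}$, then $u\in x^{\mu+k}H^{j+1}_{\ce}$.
\end{lemma}

\begin{proof}
We may assume $q=\mu+k-\mu'\geq0$. Then $u\in x^{\mu'}H^1_{\ce}$ by \eqref{elliptic}. For $\rho>0$ let $w=x^{q-\mu}(x+\rho)^{-q}$, so that $wu\in\mathcal D^1$. We have $w\leq x^{-\mu}$ and $|dw|\leq Cx^{-1}w$ uniformly in $\rho$, so Lemma \ref{coercive} gives
\[
\|x^{-k}wu\|\leq C\|x^{-\mu}\D u\|+C\|x^{-1}wu\| .
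\]
Outside a compact subset of the interior, $Cx^{-1}\leq\frac12x^{-k}$. Hence the left hand side is bounded independently of $\rho$. Letting $\rho\to0$ gives $u\in x^{\mu+k}L^2$, and \eqref{elliptic} finishes the proof.
\end{proof}

\begin{theorem}\label{domains}
For every $j\geq1$ the minimal and maximal domains of $\D^j$ both equal $\mathcal D^j$.
\end{theorem}

\begin{proof}
Suppose $u,\D^ju\in L^2$. By \eqref{elliptic}, $u\in H^j_{\ce}$, so $\D^iu\in x^{-ki}L^2$ for $i<j$. Applying Lemma \ref{gain} to $\D^{j-1}u,\dots,\D u,u$ in turn gives $u\in\mathcal D^j$. By \eqref{bounded} and the density of $C_c^\infty$, the space $\mathcal D^j$ lies in the minimal domain.
\end{proof}

Thus every power of $\D$ is essentially self-adjoint, and $\|\cdot\|_j$ is equivalent to the graph norm of $\D^j$. Since $\mathcal D^1\to L^2$ is compact, $\D$ is Fredholm with discrete spectrum. Its eigensections lie in $\bigcap_j\mathcal D^j$, so by \eqref{sobolev} they vanish to infinite order with all their derivatives. This proves Theorem \ref{main1} apart from \eqref{weyl}.

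\section{Heat kernel}

Let $K_t$ be the kernel of $e^{-t\D^2}$. For a point $p$ with $x(p)=h$ small, let $K^h_T$ be the kernel of $e^{-T\D_h^2}$ with respect to the volume of $g_h$. Then
\begin{equation}\label{scaling}
K_t(p,p)=h^{-kn}K^h_T(p,p),\qquad T=t/h^{2k}.
\end{equation}
Below, $H^l$ denotes the Sobolev norms of $g_h$ on $\{h/2<x<2h\}$, and $\delta_p$ is the Dirac mass for $g_h$ tensored with the identity of $E_p$. All constants are independent of $h$ and $p$.

\begin{lemma}\label{duhamel}
Let $l>n/2$ be even. Let $u(s)$, $s>0$, be a smooth family of sections of $E\otimes E_p^*$ supported in $\{|x-h|\leq h/4\}$, with $u(s)\to\delta_p$ in $H^{-l}$ as $s\to0$. Put $\mathcal R=(\partial_s+\D_h^2)u$. Then
\[
|u(T,p)-K^h_T(p,p)|\leq C\int_0^T\min\Big\{\|\mathcal R(s)\|_{H^l},\ \big(1+(T-s)^{-l}\big)\|\mathcal R(s)\|_{H^{-l}}\Big\}\,ds .
\]
\end{lemma}

\begin{proof}
Let $\Lambda=(1+\D_h^2)^{l/2}$ on $L^2(M,g_h;E)$. Interior elliptic estimates bound the $H^l$ norm of a section $v$ on $\{|x-h|\leq h/3\}$ by $C\|\Lambda v\|$. Hence $|v(p)|\leq C\|\Lambda v\|$ and, by duality, $\|\Lambda^{-1}\mathcal R\|\leq C\|\mathcal R\|_{H^{-l}}$. Also $\|\Lambda\mathcal R\|\leq C\|\mathcal R\|_{H^l}$. Now apply these to Duhamel's formula
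\[
u(T)-e^{-T\D_h^2}\delta_p=\int_0^Te^{-(T-s)\D_h^2}\mathcal R(s)\,ds,
\]
using the spectral bounds $\|e^{-s\D_h^2}\|\leq1$ and $\|\Lambda^2e^{-s\D_h^2}\|\leq C(1+s^{-l})$.
\end{proof}

\begin{lemma}\label{heat}
For every integer $j>n/2$ we have
\begin{align}
|K^h_T(p,p)|&\leq C_jT^{-j}&&(T\leq h^{-2k}),\label{large}\\
\Big|K^h_T(p,p)-(4\pi T)^{-n/2}\sum_{i<j}T^i\Phi_i(p)\Big|&\leq C_jT^{j-n/2}&&(T\leq1),\label{small}
\end{align}
where $\Phi_0=1,\Phi_1,\dots$ are the local heat coefficients of $\D_h^2$, and each is uniformly bounded.
\end{lemma}

\begin{proof}
For $t\leq1$, Theorem \ref{domains} and \eqref{sobolev} show that the map $v\mapsto(e^{-t\D^2/2}v)(p)$ has norm at most $Ch^{k(j-n/2)}t^{-j/2}$ on $L^2$. Composing this map with its adjoint gives $K_t(p,p)$, and \eqref{large} follows from \eqref{scaling}.

For \eqref{small}, take $u$ to be the usual approximate heat kernel \cite[Theorem 2.29]{BGV}, cut off to a $g_h$-ball of small fixed radius about $p$. With enough terms, $\|\mathcal R(s)\|_{H^l}\leq Cs^j$ for $s\leq1$. This constant and the $\Phi_i$ are controlled by finitely many derivatives of the coefficients on the ball, so they are uniform. Now apply Lemma \ref{duhamel}.
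\end{proof}

The same argument gives the usual expansion of $K_t$ on compact subsets of the interior. Together with \eqref{small} for $T\leq1$ and \eqref{large} for $T\geq1$, this shows that $|K_t(p,p)|\leq Ct^{-n/2}$ on all of $M$ for $t\leq1$. Hence $e^{-t\D^2}$ is trace class, and by dominated convergence
\[
(4\pi t)^{n/2}\operatorname{Tr}e^{-t\D^2}\to\operatorname{rank}(E)\operatorname{Vol}(M,g)\qquad(t\to0).
\]
Karamata's theorem gives \eqref{weyl}, which completes the proof of Theorem \ref{main1}.

\section{The index for product-type data}

From now on $n$ is even and Assumption \ref{split} holds. We first recall the eta form. Let $\omega^\alpha$ be the coframe on $Y$ dual to $U_\alpha$. The rescaled Bismut superconnection of $E_Z$ is
\[
\mathbb B_T=T^{1/2}\D_Z+\sum_\alpha\omega^\alpha\nabla_\alpha+T^{-1/2}\sum_{\alpha<\beta}\omega^\alpha\omega^\beta\tau_{\alpha\beta},
\]
where one-forms anticommute with odd operators and
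\[
\nabla_\alpha=\nabla^{E_Z}_{U_\alpha}-\frac12\sum_i\mathrm{II}^\alpha_{ii},\qquad \tau_{\alpha\beta}=\frac14\sum_i\Omega^i_{\alpha\beta}\,\sigma\cl_Z(V_i).
\]
For even $f$, the factor $\sigma$ only records the parity of an operator on $E_Z$, and $\Str_Z$ denotes the supertrace over the fibre. For odd $f$, $\Str_Z$ denotes the trace of the coefficient of $\sigma$. Differential forms are always moved to the left before taking traces.

Let $\tilde\eta_T$ be the form $\Str_Z(\partial_T\mathbb B_T\,e^{-\mathbb B_T^2})$ with its degree $j$ part multiplied by $(2\pi i)^{-\lceil j/2\rceil}$, and by a further $\pi^{-1/2}$ if $f$ is odd. Then
\begin{equation}\label{etabounds}
\tilde\eta_T=O(T^{-1/2})\ \text{ as }T\to0,\qquad \tilde\eta_T=O(T^{-3/2})\ \text{ as }T\to\infty;
\end{equation}
see \cite{BC} and \cite[Theorems 9.23 and 10.32]{BGV}. The \textbf{normalised eta form} is $\tilde\eta=\int_0^\infty\tilde\eta_T\,dT$.

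In this section we assume that the data are of \textbf{product type}. This means that near the boundary
\[
g=g_0,\qquad\nabla^E=\nabla^\otimes+\frac14\sum_{X,X'}g_0(SX,X')\cl_0(X)\cl_0(X'),
\]
where $X,X'$ run over the frame $U_a,W_i$. This is a Clifford connection, since $\nabla^{g_0}=\nabla^\oplus+S$. Substituting \eqref{S} gives
\begin{equation}\label{product}
\D=c^0\Big(\partial_x+\frac{kf}{2x}\Big)+\sum_\alpha c^\alpha\nabla_\alpha+x^{-k}\D_Z+x^k\sum_{\alpha<\beta}c^\alpha c^\beta\tau_{\alpha\beta},
\end{equation}
where $\nabla_\alpha$ is now coupled to the connection of $E_B$. Define
\begin{align*}
G(h,T)&=h^{1-k(b+1)}\int_{\{x=h\}}\str K^h_T(p,p)\dV_N,\\
G_0(T)&=-2kT\int_Y\hat A(Y)\ch'(E_B)\,\tilde\eta_T .
\end{align*}
Since $\dV_g=x^{kf}dx\dV_N$, equation \eqref{scaling} gives, for small $x_0$,
\begin{equation}\label{collar}
\int_{\{x\leq x_0\}}\str K_t(p,p)\dV_g=\int_0^{x_0}G(h,t/h^{2k})\,\frac{dh}h .
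\end{equation}

\begin{proposition}\label{rescaling}
There are $C$ and $m\geq1$ such that $|G(h,T)-G_0(T)|\leq Ch\,(T+T^{-1})^m$ for all small $h$ and all $T>0$.
\end{proposition}

\begin{proof}
Fix $p$ with $x(p)=h$, lying over $y_0\in Y$. The constants below are uniform in $p$ because $N$ is compact, and $m$ may increase from line to line.

\emph{Step 1: the rescaled operator.} Put
\[
x=hr,\qquad\eps_0=h^{k-1},\qquad\eps_1=\dots=\eps_b=h^k,\qquad\theta^a=\eps_ac^a .
\]
With $\nabla_0=\partial_r+kf/(2r)$, equation \eqref{product} becomes
\[
\D_h=\sum_a\theta^a\nabla_a+Q,\qquad Q=r^{-k}\D_Z+r^k\sum_{\alpha<\beta}\theta^\alpha\theta^\beta\tau_{\alpha\beta}.
\]
In this expression we treat $\eps=(\eps_0,\eps_1)$ as two independent parameters. It is obtained by substituting $\theta^a$ for $\omega^a$, with $\omega^0=dr$, in the superconnection
\[
\mathbb A=dr\,\nabla_0+\mathbb B_{r^{-2k}}
\]
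over $(0,\infty)\times Y$, and coupling to $E_B$.

To square $\D_h$, apply the Lichnerowicz formula on the base to $(\sum\theta^a\nabla_a)^2$, and write the cross terms as $\sum\theta^a[\nabla_a,Q]+\sum(\theta^aQ+Q\theta^a)\nabla_a$. The $\theta^a$ multiply like the $\omega^a$, except that $(\theta^a)^2=-\eps_a^2$. Hence
\begin{equation}\label{square}
\D_h^2=-\sum_a\eps_a^2\nabla^2_{U_a,U_a}+(F_B+\mathbb A^2)(\theta)+\eps_1^2\Big(\mathcal E+\sum_\alpha\mathcal E_\alpha\nabla_\alpha\Big).
\end{equation}
Here $F_B$ is the twisting curvature of $E_B$, and $(\theta)$ means that each increasing product $\omega^I$ is replaced by $\theta^I$. The last term collects the scalar curvature of $Y$ and the contractions involving $\tau$. Thus $\mathcal E$ and $\mathcal E_\alpha$ are polynomials in the $\theta^\beta$ whose coefficients are smooth endomorphisms supercommuting with all $c^a$.

Take normal coordinates $y$ at $y_0$. Trivialise the fibration, $TY$, $E_B$ and $E_Z$ by parallel transport along radial geodesics and their horizontal lifts, so that the $c^a$ are constant. In the coordinates \eqref{chart} we have $r=1+\eps_0\xi_0$ and $y_\alpha=\eps_1\xi_\alpha$. Call a differential operator in $(\xi,z)$ \emph{admissible} if it has the form $\sum_I\theta^IP_I$, where
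\begin{itemize}
\item each $P_I$ supercommutes with all $c^a$, and
\item the coefficients of $P_I$ are polynomials in $(\eps,\xi)$ with coefficients smooth in $(r,y,z)$.
\end{itemize}
Its \emph{symbol} is $\sum_I\omega^IP_I|_{\eps=0}$. Admissible operators form an algebra, on which the symbol is multiplicative.

The operator $\eps_0\nabla_0$ is admissible with symbol $\partial_{\xi_0}$. The only part of $\nabla_\alpha$ which does not commute with the $c^a$ is the spin connection form of $Y$. It is quadratic in the $c^\beta$ and vanishes at $y=0$, with first derivatives given by the curvature. So, as in \cite[Section 4.3]{BGV}, $\eps_1\nabla_\alpha$ is admissible with symbol $\partial_{\xi_\alpha}+\frac14\sum_\beta R_{\alpha\beta}\xi_\beta$, where $R$ is the matrix of curvature two-forms of $Y$ at $y_0$. By \eqref{square}, $\D_h^2$ is admissible with symbol
\[
L=\mathcal H+F_B+\mathbb A^2,\qquad\mathcal H=-\partial_{\xi_0}^2-\sum_\alpha\Big(\partial_{\xi_\alpha}+\frac14\sum_\beta R_{\alpha\beta}\xi_\beta\Big)^2,
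\]
where $F_B$ and $\mathbb A^2$ are evaluated at $r=1$, $y=0$. The part of $L$ of form degree zero is
\[
L_0=-\sum_a\partial_{\xi_a}^2+\D_{Z,y_0}^2,
\]
and this is also the value of $\D_h^2$ at $\eps=0$.

\emph{Step 2: a finite Duhamel expansion.} Let $J=2b+2$. Let $\mathcal P$ be the Taylor polynomial in $\eps$, of degree less than $J$, of $\D_h^2-L_0$; each $\theta^a$ counts as degree one. Then $\mathcal P$ vanishes at $\eps=0$ and has coefficients polynomial in $\xi$. It is admissible, with symbol $L-L_0$ because $J>b+1$. On $\mathbb R^{b+1}\times Z$ define
\[
u_0(s)=e^{-sL_0}\delta_p,\qquad u_j(s)=-\int_0^se^{-(s-s')L_0}\mathcal Pu_{j-1}(s')\,ds',\qquad u=\sum_{j<J}u_j .
\]

Call a family $v(s)$ \emph{moderate} if for every monomial $\xi^\gamma$ there are bounds
\[
\|\xi^\gamma v(s)\|_{H^l}\leq C(s+s^{-1})^m\ \text{ for every }l,\qquad\|\xi^\gamma v(s)\|_{H^{-l}}\leq C(1+s)^m\ \text{ for some }l,
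\]
with $C,m$ depending on $\gamma$ and $l$. Differential operators with coefficients polynomial in $\xi$ preserve this class. The operator $e^{-sL_0}$ is uniformly bounded on each Sobolev space, maps $H^{-l}$ to $H^l$ with norm at most $C(1+s^{-l})$, and satisfies
\[
\xi_ae^{-sL_0}=e^{-sL_0}(\xi_a-2s\partial_{\xi_a}).
\]
So $u_0$ is moderate. If $v$ is moderate, then so is $\int_0^se^{-(s-s')L_0}v(s')\,ds'$: for the $H^l$ bound, use the negative norm of $v$ for $s'<s/2$ and the positive norm for $s'>s/2$. Therefore $u_j$ is a polynomial in $\eps$, vanishing to order $j$, with moderate coefficients. For $j\geq1$ it tends to zero in some $H^{-l}$ as $s\to0$.

Now give $\eps$ its actual values, which satisfy $\eps_0^2\leq\eps_1\leq\eps_0\leq h$. Let $\chi=\chi_1(\eps_0\xi)$, where $\chi_1$ is a cutoff with small support, equal to $1$ near the origin. Then $\chi u$ is a section on $M$, and
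\[
\mathcal R:=(\partial_s+\D_h^2)(\chi u)=\chi(\D_h^2-L_0-\mathcal P)u+\chi\mathcal Pu_{J-1}+[\D_h^2,\chi]u .
\]
The coefficients of $\chi(\D_h^2-L_0-\mathcal P)$ are bounded, with all derivatives, by $C\eps_0^J$ times a fixed power of $1+|\xi|$. This is Taylor's theorem. The same holds for $[\D_h^2,\chi]$, whose coefficients are uniformly bounded and supported where $|\xi|\geq c/\eps_0$. The term $\mathcal Pu_{J-1}$ vanishes to order $J$ in $\eps$. So for large $l$,
\[
\|\mathcal R(s)\|_{H^{-l}}\leq C\eps_0^J(1+s)^m,\qquad\|\mathcal R(s)\|_{H^l}\leq C\eps_0^J(s+s^{-1})^m .
\]
Apply Lemma \ref{duhamel}, with the first bound for $s<T/2$ and the second for $s>T/2$. Since $\eps_0^J\leq h\,\eps_0\eps_1^b$, we obtain
\begin{equation}\label{approx}
|K^h_T(p,p)-u(T,p)|\leq Ch\,\eps_0\eps_1^b\,(T+T^{-1})^m .
\end{equation}

\emph{Step 3: the supertrace.} As $\mathcal P$ is admissible and $L_0$ commutes with the $c^a$, we can write $u=\sum_I\theta^Iv_I$. Here each $v_I$ supercommutes with the $c^a$ and is a polynomial in $\eps$ with moderate coefficients. By Lemma \ref{trace}, only the full set $I=\{0,\dots,b\}$ contributes to the supertrace. Since $\eps_0\eps_1^b=h^{k(b+1)-1}$, estimate \eqref{approx} gives for this $I$
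\begin{equation}\label{top}
\Big|h^{1-k(b+1)}\str K^h_T(p,p)-\str\big(c^0\cdots c^b\,v_I(T,p)|_{\eps=0}\big)\Big|\leq Ch\,(T+T^{-1})^m .
\end{equation}

The symbol is multiplicative, so $\sum_I\omega^Iv_I|_{\eps=0}$ is the Duhamel series of $e^{-TL}\delta_p$. This series stops before the $J$th term, because $L-L_0$ has positive form degree. The three summands of $L$ commute, and by Mehler's formula \cite[Theorem 4.13]{BGV} the heat kernel of $\mathcal H$ at the origin is
\[
(4\pi T)^{-(b+1)/2}\hat A(TR),\qquad\hat A(R)={\det}^{1/2}\Big(\frac{R/2}{\sinh(R/2)}\Big).
\]
By Lemma \ref{trace}, the integral over the fibre of the second term in \eqref{top} is therefore the coefficient of $dr\,\omega^1\cdots\omega^b$ in
\[
-\kappa\,T^{-(b+1)/2}\hat A(TR)\,\str'(e^{-TF_B})\,\Str_Z(e^{-T\mathbb A^2}),\qquad
\kappa=\begin{cases}(2\pi i)^{-(b+1)/2}&f\text{ even},\\\pi^{-1/2}(2\pi i)^{-b/2}&f\text{ odd}.\end{cases}
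\]
Absorb the factor $T^{-(b+1)/2}$ by multiplying every one-form by $T^{-1/2}$. This turns $TR$ and $TF_B$ into $R$ and $F_B$. Since $\mathbb A^2=\mathbb B_{r^{-2k}}^2+dr\,\partial_r\mathbb B_{r^{-2k}}$, it turns $T\mathbb A^2|_{r=1}$ into
\[
\mathbb B_T^2-2kT\,dr\,\partial_T\mathbb B_T .
\]
By Duhamel's formula and cyclicity of the trace, the coefficient of $dr$ in the last factor is then $2kT\Str_Z(\partial_T\mathbb B_T\,e^{-\mathbb B_T^2})$. In degree $b$, the constant $\kappa$ is exactly the product of the normalising factors of $\hat A(Y)$, $\ch'(E_B)$ and $\tilde\eta_T$. Integrating over $Y$ gives $G_0(T)$.
\end{proof}

We now remove the dependence on $T$, which proves \eqref{uniform}.

\begin{proposition}\label{allT}
There is $\delta>0$ such that $|G(h,T)-G_0(T)|\leq Ch^\delta$ for all small $h$ and all $0<T\leq h^{-2k}$.
\end{proposition}

\begin{proof}
Let $\rho=h^{1/(2m)}$, with $m$ as in Proposition \ref{rescaling}. Fix $j>n/2$ so large that $\rho^j\leq h^{k(b+1)}$. By \eqref{etabounds}, $|G_0(T)|\leq C\min(T^{1/2},T^{-1/2})$. We show that $|G-G_0|\leq C\rho^{1/2}$ in each of three ranges.

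If $\rho\leq T\leq\rho^{-1}$, Proposition \ref{rescaling} gives $|G-G_0|\leq Ch^{1/2}$.

If $T\geq\rho^{-1}$, then $|G|\leq Ch$ by \eqref{large}, and $|G_0|\leq C\rho^{1/2}$.

It remains to treat $T\leq\rho$. The local index theorem \cite[Theorem 4.1]{BGV} says that $\str\Phi_i=0$ for $i<n/2$. So by \eqref{small} there is a polynomial $q_h$ of degree less than $j$ with
\[
|G(h,T)-q_h(T)|\leq Ch^{1-k(b+1)}T^j\leq Ch\qquad(0<T\leq2\rho).
\]
By the first case, $|q_h|\leq C\rho^{1/2}$ on $[\rho,2\rho]$. On polynomials of degree less than $j$, the supremum norms over $[0,1]$ and over $[1,2]$ are equivalent. Applying this to $q_h(\rho\,\cdot)$ gives $|q_h|\leq C\rho^{1/2}$ on $[0,\rho]$. Hence both $G$ and $G_0$ are at most $C\rho^{1/2}$ in size there.
\end{proof}

\begin{theorem}\label{productindex}
Formula \eqref{index} holds for data of product type.
\end{theorem}

\begin{proof}
The heat operator is trace class, and $\D$ interchanges the even and odd parts of each non-zero eigenspace of $\D^2$. So $\ind(\D^+)=\Str e^{-t\D^2}$. For $t\leq1$, equation \eqref{collar} and Proposition \ref{allT} give
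\[
\Big|\ind(\D^+)-\int_{\{x\geq x_0\}}\str K_t(p,p)\dV_g-\frac1{2k}\int_{t/x_0^{2k}}^\infty G_0(T)\frac{dT}T\Big|\leq Cx_0^\delta .
\]
Let $t\to0$. By the local index theorem the first integral tends to $\int_{\{x\geq x_0\}}\hat A(M)\ch'(E)$. The last term, with its factor $1/(2k)$, tends to $-\int_Y\hat A(Y)\ch'(E_B)\tilde\eta$. Now let $x_0\to0$.
\end{proof}

\section{The index theorem for Clifford modules}

Suppose a Euclidean bundle and a Clifford module over it carry two compatible pairs of connections. Linear interpolation gives a compatible pair over the product with $[0,1]$. The \textbf{transgression} is the integral over $[0,1]$ of the form $\hat A\ch'$ of this pair. Its exterior derivative is the form $\hat A\ch'$ of the second pair minus that of the first. Let $\mathcal T$ be the transgression on $N$ from $(\nabla^\oplus,\nabla^\otimes)$ to $(\nabla^{g,\partial},\nabla^{E,\partial})$. If $\nabla^{E,\partial}=\nabla^\otimes$, then $\nabla^{g,\partial}=\nabla^\oplus$ by compatibility, and so $\mathcal T=0$.

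\begin{proof}[Proof of Theorem \ref{main2}]
Let $\chi(x)$ be a cutoff with values in $[0,1]$, equal to $1$ near $N$. Take its support so small that $\Pi'=1+\chi(\Pi-1)$ is uniformly close to the identity. Put $g'=(\Pi')^*g$ and $\cl'=\cl\circ\Pi'$; near $N$ these equal $g_0$ and $\cl_0$. By a partition of unity, choose a Clifford connection $\nabla'$ for $(g',\cl')$ which is of product type near $N$. Let $\D'$ be its Dirac operator.

The operators $(1-s)\D+s\D'$, $0\leq s\leq1$, are elliptic because $\Pi'$ is close to the identity. They all have the form \eqref{form} with the same $\D_Z$, since $\nabla^\otimes-\nabla^{E,\partial}$ is bounded and vanishes on vertical vectors. By Lemma \ref{coercive} and the compactness of $\mathcal D^1\to L^2$, they have finite dimensional kernel and closed range as maps $\mathcal D^1\to L^2$. The index is constant along a norm-continuous path of such operators \cite[Theorem IV.5.17]{Kato}. Restricting to $E^+$, we get $\ind(\D^+)=\ind(\D'^+)$, and the latter is given by Theorem \ref{productindex}.

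It remains to compare the interior integrals. The pairs $(\Pi'\nabla^{g'}(\Pi')^{-1},\nabla')$ and $(\nabla^g,\nabla^E)$ are both compatible with $\cl$. In the parallel trivialisations, their restrictions to $\{x=x_0\}$ converge smoothly, as $x_0\to0$, to $(\nabla^\oplus,\nabla^\otimes)$ and $(\nabla^{g,\partial},\nabla^{E,\partial})$. Stokes' theorem on $\{x\geq x_0\}$ therefore gives, in the limit,
\begin{equation}\label{stokes}
\int_M\hat A(g)\ch'(\nabla^E)-\int_M\hat A(g')\ch'(\nabla')=\int_{\partial M}\mathcal T .
\end{equation}
This proves the theorem.
\end{proof}

The transgression cannot be dropped, even for the untwisted spin Dirac operator.

\begin{example}\label{example}
Let $M$ be the product of a torus $Y$ and a disc, with coordinates $y_1,y_2,z\in\mathbb R/2\pi\mathbb Z$ on its boundary. The fibres are circles with the bounding spin structure, so the boundary family of the spin Dirac operator is invertible. Let $\zeta=\cos z\,dy_1+\sin z\,dy_2$, and near the boundary put
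\[
g_\lambda=(dx+\lambda x^k\zeta)^2+x^{2k}dz^2+dy_1^2+dy_2^2,\qquad\lambda\in\mathbb R .
\]
Each $g_\lambda$ satisfies \eqref{metric} with the same $g_0$, and $\nabla^\oplus$ is the trivial connection. At $x=0$ the only non-zero derivative in \eqref{A} is
\[
\nabla^{g_0}_We=\lambda(dx\otimes\zeta'+\zeta'\otimes dx),\qquad W=x^{-k}\partial_z,\quad\zeta'=\partial_z\zeta .
\]
Hence $\nabla^{g_\lambda,\partial}-\nabla^\oplus$ is the one-form $\vartheta=\frac\lambda2\zeta'$ times the generator of rotations in the plane of $W$ and $\partial_x$. The transgression of $p_1$ is thus $\vartheta\wedge d\vartheta/4\pi^2$, and $\zeta'\wedge d\zeta'=-dy_1\wedge dy_2\wedge dz$. Since $\hat A=1-p_1/24$, Stokes' theorem gives
\[
\int_M\hat A(g_\lambda)-\int_M\hat A(g_0)=\int_{\partial M}\mathcal T=\pm\frac1{96\pi^2}\cdot\frac{\lambda^2}4\cdot(2\pi)^3=\pm\frac{\pi\lambda^2}{48},
\]
with the sign fixed by the orientation. The eta form does not depend on $\lambda$, and the index is an integer. So \eqref{index} cannot hold for all $\lambda$ without the term $\mathcal T$.
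\end{example}

\appendix

\section{Sign conventions and the supertrace}

Let $F$ be an endomorphism of $E_B$ commuting with the Clifford action, and with $\gamma_B$ if $b$ is even. For an oriented orthonormal frame, the relative supertrace $\str'F$ is defined by
\begin{align*}
\tr(\gamma_Bc_B^1\cdots c_B^bF)&=(-2i)^{b/2}\str'F&&(b\text{ even}),\\
\tr(c_B^1\cdots c_B^bF)&=\tfrac12(-2i)^{(b+1)/2}\str'F&&(b\text{ odd}).
\end{align*}
We put $\ch'(E_B)=\str'e^{-F_B/2\pi i}$ and $\hat A(Y)=\hat A(R/2\pi i)$, and likewise on $M$. Since $\str'$ changes sign with the orientation, the integrals in \eqref{index} do not depend on a choice of orientation. For odd $b$ the definition selects one of the two spin representations, namely the one for which the circle has Dirac operator $-i\partial_y$. The other choice, made in the appendix of \cite{Liu}, corresponds to integrating over $Y$ with the opposite orientation.

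\begin{lemma}\label{trace}
If $v\in\operatorname{End}(E_p)$ supercommutes with all $c^a$, then $\str(c^Iv)=0$ unless $I=\{0,\dots,b\}$. If $F$ is as above and $K$ is a smoothing operator on a fibre, built from $\sigma$ and operators on $E_Z$ and supercommuting with all $c^a$, then
\[
(4\pi)^{-(b+1)/2}\Str(c^0\cdots c^bFK)=-\kappa\,\str'(F)\Str_Z(K),
\]
where $\kappa=(2\pi i)^{-(b+1)/2}$ for even $f$ and $\kappa=\pi^{-1/2}(2\pi i)^{-b/2}$ for odd $f$.
\end{lemma}

\begin{proof}
For the first claim we may assume that $c^Iv$ is even. If $a\notin I$, it commutes with the invertible odd operator $c^a$, so its supertrace vanishes.

For the second claim use \eqref{matrices}. On $\mathbb C^2$ we have $\str(c^0)=0$ and $\str(c^0\sigma_0)=-2$. If $f$ is even, then $c^1\cdots c^b=\sigma_0c_B^1\cdots c_B^b\gamma_Z$, so
\[
\Str(c^0\cdots c^bFK)=-2\tr(c_B^1\cdots c_B^bF)\Str_Z(K).
\]
If $f$ is odd, then $c^1\cdots c^b=c_B^1\cdots c_B^b$. Only the coefficient of $\sigma=\sigma_0\gamma_B$ in $K$ contributes, so
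\[
\Str(c^0\cdots c^bFK)=-2\tr(\gamma_Bc_B^1\cdots c_B^bF)\Str_Z(K).
\]
The result follows because $-2i/4\pi=1/(2\pi i)$.
\end{proof}

\begin{thebibliography}{JMMV14}

\bibitem[AGR16]{AG}
P.~Albin and J.~Gell-Redman, \emph{The index of Dirac operators on incomplete edge spaces}, SIGMA \textbf{12} (2016), 089.

\bibitem[APS75]{APS}
M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry. I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem[BC89]{BC}
J.-M. Bismut and J.~Cheeger, \emph{$\eta$-invariants and their adiabatic limits}, J. Amer. Math. Soc. \textbf{2} (1989), 33--70.

\bibitem[BGV92]{BGV}
N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem[Dai91]{Dai}
X.~Dai, \emph{Adiabatic limits, nonmultiplicativity of signature, and Leray spectral sequence}, J. Amer. Math. Soc. \textbf{4} (1991), 265--321.

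\bibitem[Get86]{Get}
E.~Getzler, \emph{A short proof of the local Atiyah--Singer index theorem}, Topology \textbf{25} (1986), 111--117.

\bibitem[GRS15]{GS}
J.~Gell-Redman and J.~Swoboda, \emph{Spectral and Hodge theory of `Witt' incomplete cusp edge spaces}, arXiv:1509.06359.

\bibitem[JMMV12]{JMMV}
L.~Ji, R.~Mazzeo, W.~M\"uller and A.~Vasy, \emph{Spectral theory for the Weil--Petersson Laplacian on the Riemann moduli space}, arXiv:1206.4010.

\bibitem[Kat76]{Kato}
T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem[Liu25]{Liu}
J.~Liu, \emph{Index theory on incomplete cusp edge spaces}, arXiv:2508.01982.

\bibitem[LMP06]{LMP}
E.~Leichtnam, R.~Mazzeo and P.~Piazza, \emph{The index of Dirac operators on manifolds with fibered boundaries}, arXiv:math/0609614.

\bibitem[LP98]{LP}
M.~Lesch and N.~Peyerimhoff, \emph{On index formulas for manifolds with metric horns}, Comm. Partial Differential Equations \textbf{23} (1998), 649--684.

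\bibitem[Mor06]{Mor}
S.~Moroianu, \emph{Fibered cusp versus $d$-index theory}, arXiv:math/0610723.

\bibitem[Vai01]{Vai}
B.~Vaillant, \emph{Index and spectral theory for manifolds with generalized fibred cusps}, Bonner Math. Schriften \textbf{344} (2001), arXiv:math/0102072.

\end{thebibliography}

\end{document}
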